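\documentclass[a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem*{Def}{Definition}
\newtheorem*{Qu}{Question}
\newcommand{\Sln}{\ensuremath{\mathfrak{sl}_N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rC}{\overline{C}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Higher derivatives of the potential and the \Sln-concordance invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lewark and Lobb attach a concordance invariant to every separable polynomial with a chosen root. We show that these invariants detect which derivatives of the polynomial vanish at the root, and that invariants with different vanishing patterns are linearly independent, also together with $\tau$. This gives $2^{N-2}$ independent invariants in each rank $N$, and contains Lewark's conjecture on $\tau,s_2,s_3,\ldots$ as a special case.
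\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\setcounter{secnumdepth}{1}
\tableofcontents

\section{Introduction}
Khovanov-Rozansky homology \cite{KR} yields a concordance homomorphism $s_N$ for every $N\geq 2$ \cite{Ras10,Wu,Lobb12}. Lewark \cite{Lew} proved that $\{\tau,s_2,s_3,s_N\}$ is linearly independent for each $N\geq4$, where $\tau$ is the invariant from knot Floer homology \cite{OS}. He conjectured the same for the whole family $\tau,s_2,s_3,\ldots$. Later, Lewark and Lobb \cite{LL16} found that $s_N$ is only one of many invariants of rank $N$. Every \emph{pair} $(p,\alpha)$, consisting of a monic separable $p\in\C[x]$ of degree $N\geq2$ and a root $\alpha$, gives an invariant $s_{p,\alpha}$, and $s_N=s_{x^N-1,1}$. The aim of this paper is to prove linear independence in this larger family.

\begin{Def}
The \emph{type} of $(p,\alpha)$ is the set $S=\{j\geq1\mid p^{(j)}(\alpha)\neq0\}$.
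\end{Def}

A type of degree $N$ is a subset of $\{1,\ldots,N\}$ containing $1$ and $N$. All $2^{N-2}$ such subsets occur, as one sees by perturbing $x^N+x$. Let $d_S=\gcd\{j-1\mid j\in S\}$. Our main theorem reads as follows.

\begin{Thm}\label{main}
\begin{enumerate}
\item[(i)] For every type $S$, of degree $N$, there is a knot $K_S$ such that for all pairs $(p,\alpha)$ of all degrees,
\[
s_{p,\alpha}(K_S)=\begin{cases}2d_S/(N-1)&\text{if $(p,\alpha)$ has type $S$,}\\ 0&\text{otherwise.}\end{cases}
\]
No knot gives a smaller positive value to an invariant of type $S$.
\item[(ii)] Choose one pair of each type. The resulting invariants, together with $\tau$, are linearly independent.
\end{enumerate}
\end{Thm}

Part (i) determines the joint range of any finitely many invariants of distinct types: it is the product of the groups $\frac{2d_S}{N-1}\Z$. Lewark's conjecture is part (ii) restricted to the types $\{1,2,\ldots,N\}$. The theorem does not compare pairs of the same type, so it falls short of a complete classification. We leave the following open.

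\begin{Qu}
Are the $s_{p,\alpha}$ linearly independent as soon as one identifies pairs related by an affine substitution or an automorphism of $\C$?
\end{Qu}

All $s_{p,\alpha}$ are slice-torus invariants. We normalise them as in \cite{Lew}, so that the positive trefoil has value $2$. Lewark and Lobb showed that $(x^5-1,1)$ and $(x^5-x,0)$ take different values on the pretzel knot $P(5,-3,2)$ \cite{LL16}. By computer, they also found the derivatives $p'$ and $p''$ in the equivariant complex of a similar pretzel knot for $3\leq N\leq10$ \cite{LL19}. The first step towards Theorem~\ref{main} is a family of knots that sees all the higher derivatives. Define functions on the set of types by
\[
u(S)=\max S-1,\qquad a_k(S)=\max\{j-1\mid j\in S,\ j\leq k\}\quad(k\geq1).
\]

\begin{Thm}\label{braids}
For $k\geq1$, let $Y_k$ be the closure of the braid
$\sigma_1^{k(k+1)+1}\,\Delta^{-2}\,\sigma_2^{-1}\cdots\sigma_k^{-1}$
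on $k+1$ strands, where $\Delta^2$ is the full twist. If $(p,\alpha)$ has degree $N$ and type $S$, then
\[
s_{p,\alpha}(Y_k)=\frac{2a_k(S)}{N-1}.
\]
\end{Thm}

The knot $Y_2$ is $P(5,-3,2)$, and the formula agrees with the values computed in \cite{Lew,LL16}. The special case $s_N(Y_k)=2(\min(k,N)-1)/(N-1)$ already shows that the $s_N$ are linearly independent. To separate exponentially many types, however, connected sums of the $Y_k$ are not enough. The second step provides a non-linear operation.

\begin{Thm}\label{lattice}
Let $G$ be the smallest group of functions on the set of types that contains $u,a_1,a_2,\ldots$ and is closed under pointwise maximum. For every $h\in G$ there is a knot $K$ with $s_{p,\alpha}(K)=2h(S)/(N-1)$ for all pairs $(p,\alpha)$, where $N$ is the degree and $S$ the type of the pair.
\end{Thm}

Several ideas are borrowed. Computing Rasmussen-type invariants from the divisibility of a canonical class follows Sano \cite{Sano}. The operator $\omega$ of Lemma~\ref{ops} is a form of the tautological class of Gorsky, Hogancamp and Mellit \cite{GHM}, and the braids of Theorem~\ref{braids} were suggested by the flag Hilbert scheme picture of \cite{GNR}. Theorem~\ref{lattice} uses infinite twists as idempotents, as in \cite{Roz}, and the Mayer-Vietoris sequence for idempotents, as in \cite{Hog}. No computer calculation of our own is involved.

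Section~\ref{sec:overview} fixes conventions and states the results we quote. Theorems~\ref{braids} and~\ref{lattice} are proved in Sections~\ref{sec:braids} and~\ref{sec:sites}, and Theorem~\ref{main} is deduced in Section~\ref{sec:indep}.

\section{The Khovanov-Rozansky complexes}\label{sec:overview}

\subsection{Reduced homology with a potential}
Fix a pair $(p,\alpha)$. After a translation, $\alpha=0$ and $p=\sum_{j=1}^N\gamma_jx^j$, so that $S=\{j\mid\gamma_j\neq0\}$. Put
\[
\cO=\C[t],\qquad c_j=\gamma_jt^{N-j},\qquad f(x)=\sum_jc_jx^j,\qquad f[x,y]=\frac{f(x)-f(y)}{x-y},
\]
with $c_j=0$ for $j=0$ and $j>N$. We give $x$ and $t$ \emph{internal degree} $1$, which is half the usual quantum degree.

The equivariant construction \cite{Kr10}, with $f$ as the derivative of the potential, assigns a complex of matrix factorisations to each tangle diagram. Its homotopy type is a tangle invariant. A positive crossing occupies the homological degrees $0,1$, and a negative one $-1,0$. Each point of the diagram gives an operator $x$ with $f(x)=0$, called a \emph{dot}. Dots on the same strand are homotopic.

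For a link diagram $D$ with a base point, one obtains a complex $C(D)$ of free modules over $A=\cO[x]/(f)$. The reduced complex is $\rC(D)=C(D)/xC(D)$, shifted so that the unknot gives $\cO$. If the base point lies at a connected sum, then $\rC(D\#D')=\rC(D)\otimes_{\cO}\rC(D')$, naturally in the resolutions of $D$ and $D'$.

Setting $t=1$ gives the filtered complex of \cite{LL16}. Hence, for a knot $K$, the homology of $\rC(K)$ modulo torsion is free of rank one and lies in homological degree $0$. If $\delta(K)$ is the internal degree of its generator, then
\[
s_{p,\alpha}(K)=-2\delta(K)/(N-1).
\]
This is $-2$ times the invariant $\widetilde s_{p,\alpha}$ of \cite{LL16}.

By a \emph{functional} on a complex we mean a homogeneous chain map to $\cO$, considered up to homotopy. It is \emph{primitive} if it is surjective on $H^0$. A primitive functional on $\rC(K)$ has internal degree $-\delta(K)$.

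\subsection{Antiparallel twists}
Let $I$ be the tangle of two antiparallel arcs, and $E$ the other crossingless tangle with the same ends. Let $x,y$ be dots on the two arcs of $E$, and put
\[
\Pi=\Bigl[\cdots\xrightarrow{x-y}E\xrightarrow{f[x,y]}E\xrightarrow{x-y}E\Bigr],
\]
with the last term in homological degree $0$. The saddle on this term is a chain map $\varepsilon\colon\Pi\to I$. The internal shifts are chosen so that $\varepsilon$ and the differentials have degree $0$. Let $\Pi_m\subset\Pi$ consist of the last $2m$ terms.

\begin{Prop}[Krasner \cite{Kr09}; equivariantly, \cite{Lobb14,LL16}]\label{krasner}
The complex of $m$ negative full twists on $I$ is homotopy equivalent to a complex $[I\to\Pi_m]$, where a shifted copy of $I$ lies in homological degree $-2m$.
\end{Prop}

Stacking $E$ onto $\Pi$ creates a circle, and turns $\Pi$ into the periodic resolution of $A$ over $A\otimes A$. So $\varepsilon$ becomes a homotopy equivalence after stacking with $E$, and hence also after stacking with $\Pi_m$.

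\begin{Lem}\label{simplify}
Let $M$ be a complex which, as a graded object, is a direct sum of pieces $M_i[-n_i]$, with only finitely many $n_i$ above any given bound. Suppose that each $M_i$ is a complex homotopy equivalent to an object $G_i$ in degree $0$. Suppose also that the differential has components from $M_i$ to another piece $M_j$ only if $n_j>n_i$. Then $M$ is homotopy equivalent to the complex with $G_i$ in degree $n_i$, whose differential is induced by the components with $n_j=n_i+1$. The equivalence respects subcomplexes that are sums of pieces.
\end{Lem}
\begin{proof}
Apply the homological perturbation lemma. For degree reasons, the new differential only has components with $n_j=n_i+1$. A composite of two or more old components raises $n_i$ by at least two, and so does not contribute.
\end{proof}

We shall also use this lemma for tangles with a base point in their interior. In that case, first replace $\rC$ by the equivalent total complex of $\cdots\xrightarrow{x}C\xrightarrow{f(x)/x}C\xrightarrow{x}C$, and treat the copies of $C$ as separate pieces. Only the homotopy class of the dot $x$ enters the result, so the base point stays on its arc.

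\subsection{Soergel bimodules}
Let $P=\C[x_1,\ldots,x_n]$. For $k\leq n$, let $W_k=P\otimes_{P^{S_k}}P$, with $1\otimes1$ in degree $-\binom k2$. Let $B_i=P\otimes_{P^{(i\;i+1)}}P$, with $1\otimes1$ in degree $-1$; thus $B_1=W_2$. We write tensor products over $P$ by juxtaposition, and $B_{\underline w}$ for a product of $B_i$'s.

The shift $\{j\}$ raises the internal degree by $j$. The shift $\sh j$ raises the internal degree and lowers the homological degree by $j$. So $\sh j$ preserves the \emph{weight}, by which we mean the sum of the two degrees. The Rouquier complexes of $\sigma_i$ and $\sigma_i^{-1}$ are
\[
T_i=[P\xrightarrow{\iota}B_i],\qquad F_i=[B_i\sh1\xrightarrow{\mu}P],
\]
with $P$ in degree $0$. Here $\mu$ is multiplication and $\iota(1)=x_i\otimes1-1\otimes x_{i+1}$. We need three standard facts.

\begin{enumerate}
\item[(S1)] $\Hom(P,B_{\underline w})$ has a basis over $P$ in degrees $\leq0$, whose only element of degree $0$ is $\iota\otimes\cdots\otimes\iota$. This is the light leaves basis \cite{EW}. The module $\Hom(P,W_k)$ is free on one generator of degree $0$, and $W_k$ is a summand of some $B_{\underline w}$.
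\item[(S2)] For $i<k$, we have $W_kF_i\simeq W_k\sh1$ and $W_kT_i\simeq W_k\sh{-1}$, and likewise on the other side.
\item[(S3)] There is a Soergel bimodule $U$ with
\[
W_kF_k\cdots F_1\simeq[W_{k+1}\sh k\to U\sh{k-1}],\qquad W_kT_k\cdots T_1\simeq[U\to W_{k+1}],
\]
where the last complex lies in homological degrees $k-1$ and $k$. These are the Rickard complexes of a crossing coloured $(k,1)$, obtained by fork sliding; see \cite{HRW}.
\end{enumerate}

Let $V$ be a primitive of $f$. Write $\sum_iV(x_i)$ as a polynomial in the elementary symmetric functions $e_1,\ldots,e_n$, and let $V_j$ be its derivative with respect to $e_j$. In terms of complete symmetric functions, $V_j=(-1)^{j-1}\sum_ic_ih_{i+1-j}$. In particular,
\begin{equation}\label{Vj}
V_j(0,\ldots,0)=\pm c_{j-1}.
\end{equation}

\begin{Prop}\label{closure}
There is an additive functor $\Cl$ from Soergel bimodules to $P\otimes\cO$-modules that takes the Rouquier complex of a braid to the complex $C$ of its closure, up to an internal shift. The module $\Cl(B)$ is naturally the quotient of $\Hom(P,B)\otimes\cO$ by a submodule of $\sum_jV_j\cdot\Hom(P,B)\otimes\cO$. Moreover, $\Cl(P)=A^{\otimes n}$, and $\Cl(W_n)$ is annihilated by $V_1,\ldots,V_n$.
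\end{Prop}
\begin{proof}
This is Rasmussen's description of \Sln-homology \cite[Sections 3--5]{Ras15}; see also \cite{QRS}. The homology of a closed resolution with bimodule $B$ is the homology of $HH_*(B)\otimes\cO$ with respect to multiplication by $d\bigl(\sum_iV(x_i)\bigr)=\sum_jV_j\,de_j$. It is concentrated in the top degree, where $HH_n(B)=\Hom(P,B)$. Rasmussen shows the concentration for $t=0$, and it extends to $\cO$ by the graded Nakayama lemma. So $\Cl(B)$ is the cokernel of $\sum_jV_j\,de_j$ on $HH_{n-1}(B)\otimes\cO$. The last sentence follows from $HH_*(P)=P\otimes\Lambda[dx_i]$ and $HH_*(W_n)=P\otimes\Lambda[de_j]$.
\end{proof}

For a complex $Z$ of Soergel bimodules, let
\[
\rC(Z)=\Cl(Z)/x_1,\qquad \Phi(Z)=\Hom(P,Z)\otimes_P\C,\qquad \cK(Z)=\Lambda[\theta_2,\ldots,\theta_n]\otimes\rC(Z),
\]
where $\cK(Z)$ is the Koszul complex with $d\theta_i=x_i$. Since $\Hom(P,Z)$ is free over $P$, the analogous Koszul complex of $\Hom(P,Z)/x_1$ is quasi-isomorphic to $\Phi(Z)$. This gives a natural map
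\begin{equation}\label{PhiK}
H^*\Phi(Z)\longrightarrow H^*\cK(Z).
\end{equation}

If $Z$ is the Rouquier complex of a braid word, each of these three complexes has an evaluation map $\ev$: project to the oriented resolution $P$, and set all $x_i$ and $\theta_i$ to zero. It is a chain map because $\mu\iota=x_i-x_{i+1}$. With the shifts of \cite{KR}, the functional $\ev$ on $\rC(Z)$ has internal degree $(N-1)(w+n-1)/2$, where $w$ is the writhe.

\section{From Soergel bimodules to the derivatives of the potential}\label{sec:braids}
In this section we prove Theorem~\ref{braids}. We shall see that $\ev$ takes the values $c_1,\ldots,c_k$ on cycles of $\rC(Y_k)$, and that it is null-homotopic modulo these elements.

Let $Z$ be the Rouquier complex of a braid word with crossings $1,\ldots,r$. For a crossing $c$, let $\eta_c$ be its differential run backwards: $\iota$ for a negative crossing and $\mu$ for a positive one. With the Koszul sign rule, the $\eta_c$ anticommute and square to zero.

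Label the strands, and let $x^{(c)}$ be the vector of dots on them after the $c$-th crossing. If $c$ is $\sigma_i^{\pm1}$, let $\beta_c=\mathbf e_s-\mathbf e_{s'}\in\C^n$, where $s$ and $s'$ are the strands entering it at positions $i$ and $i+1$. Then $\rho_c=[d,\eta_c]$ is multiplication by $x_i\otimes1-1\otimes x_{i+1}$ on the $c$-th factor, and $x^{(c-1)}-x^{(c)}=\rho_c\beta_c$. Put
\[
\xi=(\xi_1,\ldots,\xi_n)=\sum_c\eta_c\beta_c,\qquad \omega=\sum_{b<c}(\beta_b,\beta_c)\,\eta_b\eta_c.
\]

\begin{Lem}\label{ops}
We have $[d,\xi]=x^{(0)}-x^{(r)}$ and $[d,\omega]=(\xi,x^{(0)}+x^{(r)})$. In particular, $\xi_s$ and $\omega$ commute with the differential of $\Phi(Z)$ in the graded sense.
\end{Lem}
\begin{proof}
The first sum telescopes. Telescoping also gives
\[
[d,\omega]=\sum_c\eta_c\bigl(\beta_c,\;x^{(0)}-x^{(c-1)}-x^{(c)}+x^{(r)}\bigr).
\]
The operator $(\beta_c,x^{(c-1)}+x^{(c)})$ vanishes when $c$ is resolved as $P$. So its product with $\eta_c$ is zero. Finally, $x^{(0)}$ and $x^{(r)}$ act as zero on $\Phi(Z)$.
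\end{proof}

Suppose that $Z$ closes to a knot. By Lemma~\ref{ops}, on $\rC(Z)$ we have $x_i=[d,g_i]$, where $g_i$ is a linear combination of the $\eta_c$. Note that $\ev\circ\eta_c=0$. So replacing each $\theta_i$ by $g_i$ defines a chain map
\begin{equation}\label{ret1}
\cK(Z)\to\rC(Z)
\end{equation}
that preserves $\ev$. Suppose instead that the closure has two components, carrying $x_1$ and $x_2$. Then the same argument, after a change of basis of the $\theta_i$, gives a chain map
\begin{equation}\label{ret2}
\cK(Z)\to\bigl[\rC(Z)\xrightarrow{x_2}\rC(Z)\bigr]
\end{equation}
that preserves $\ev$.

Now let $n=k+1$ and $\ell=\binom n2$. Put $J_{i+1}=F_i\cdots F_1F_1\cdots F_i$, so that $J_2\cdots J_n$ represents $\Delta^{-2}$, and
\[
X=J_2\cdots J_n\,F_2\cdots F_{n-1},\qquad Z_j=T_1^jX.
\]
Thus $Y_k$ is the closure of $Z_{2\ell+1}$. Strands are labelled by their position at the beginning of $X$.

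\begin{Lem}\label{weight}
The weight $0$ part of $H^i\Phi(B_1X)$ vanishes for $i>-2\ell$. For $i=-2\ell$, it is spanned by the class of a cycle $z\in\Hom(P,B_1X)$ whose image in $H^*\Cl(B_1X)$ is annihilated by $V_1,\ldots,V_n$.
\end{Lem}
\begin{proof}
Multiply the second formula of (S3) by $F_1\cdots F_i$ and use (S2). This shows that $UF_1\cdots F_i\simeq[W_{i+1}\sh i\to W_i\sh{i-1}\{1-i\}]$. Together with the first formula, we get
\begin{equation}\label{JM}
W_iJ_{i+1}\simeq\bigl[W_{i+1}\sh{2i}\to W_{i+1}\sh{2i-1}\to W_i\sh{2i-2}\{1-i\}\bigr].
\end{equation}

Call a complex \emph{light} if its terms are summands of sums of bimodules $B_{\underline w}\sh a\{-b\}$ with $b\geq1$. Multiplication by any $F_j$ preserves lightness. By (S1), $\Phi$ of a light complex has only negative weights. For $i\geq2$, the last term of \eqref{JM} is light.

Start from $B_1J_2\simeq W_2\sh2$ and apply \eqref{JM} repeatedly. It follows that $B_1J_2\cdots J_n$ is homotopy equivalent to a filtered complex $M$ whose subquotients are
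\begin{itemize}
\item light complexes in homological degrees $>-2\ell$, and
\item $\binom{n-2}{j}$ copies of $W_n\sh{2\ell-j}$, for $0\leq j\leq n-2$.
\end{itemize}
Multiplying by $F_2\cdots F_{n-1}$ shifts each $W_n$ by $\sh{n-2}$. So the weight $0$ part of $H^i\Phi(B_1X)$ is zero for $i>-2\ell$, and at most one-dimensional for $i=-2\ell$.

The lowest term of $M$ is $W_n\sh{2\ell}$. Let $z_0$ generate $\Hom(P,W_n\sh{2\ell})$. Over the fraction field of $P$, each $F_j$ is equivalent to the graph bimodule of a transposition, placed in degree $-1$. Since $\Delta^{-2}$ is a pure braid with $2\ell$ crossings, $\Hom(P,M)$ therefore has non-zero homology in degree $-2\ell$. As its terms are torsion-free, $z_0$ is a cycle. By Proposition~\ref{closure}, the $V_j$ annihilate its image in $\Cl(M)$. Let $z$ be the image of $z_0$ under the inclusion $P\to F_2\cdots F_{n-1}$.

It remains to show that $z$ is non-zero in $H^*\Phi(B_1X)$. The class of $z_0$ in $\Phi(M)$ is non-zero, has weight $0$ and lies in the lowest degree. So by (S1), in the unsimplified complex it is a non-zero multiple of $\iota\otimes\cdots\otimes\iota$. The operators $\xi_3,\ldots,\xi_n$ of the word $X$ act on $H^*\Phi(B_1X)$, since $B_1$ does not involve the strands $3,\ldots,n$. Only the last $n-2$ crossings contribute to $\xi_3\cdots\xi_nz$, and their vectors are $\mathbf e_2-\mathbf e_3,\ldots,\mathbf e_2-\mathbf e_n$. Hence $\xi_3\cdots\xi_nz$ is a non-zero multiple of $\iota\otimes\cdots\otimes\iota$ in the lowest term of $\Phi(B_1X)$. It is therefore not a boundary.
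\end{proof}

\begin{Lem}\label{cycles}
For $0\leq j\leq2\ell$, the complex $\cK(Z_j)$ has a cycle with evaluation $1$. For $1\leq i\leq k$, the complex $\cK(Z_{2\ell+1})$ has a cycle with evaluation $c_i$.
\end{Lem}
\begin{proof}
We have $Z_{j+1}=[Z_j\to B_1Z_j]$, and $B_1Z_j\simeq B_1X\sh{-j}$ by (S2). The projection $Z_{j+1}\to Z_j$ preserves $\ev$. So the obstruction to lifting a class of weight $0$ from $H^0\Phi(Z_j)$ to $H^0\Phi(Z_{j+1})$ lies in the weight $0$ part of $H^{-j}\Phi(B_1X)$. By Lemma~\ref{weight}, the class $1\in H^0\Phi(X)$ lifts to a class $g\in H^0\Phi(Z_{2\ell})$. The first statement follows from \eqref{PhiK}.

The next obstruction for $g$ is a multiple of $z$. All dots $x_1,\ldots,x_n$ act as zero on $H^*\cK(B_1X)$. So by \eqref{Vj}, $V_{i+1}$ acts there as $\pm c_i$. Hence $c_iz=0$ in $H^*\cK(B_1X)$, and $c_ig$ lifts to $H^0\cK(Z_{2\ell+1})$.
\end{proof}

\begin{Lem}\label{null}
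The map $\ev$ is null-homotopic on $\Phi(Z_{2\ell+1})$.
\end{Lem}
\begin{proof}
Let $\xi'$ and $\omega'$ be the operators of the word $X$, which has $r=2\ell+n-2$ crossings. We first claim that
\begin{equation}\label{pfaff}
\xi'_3\cdots\xi'_n(\omega')^{\ell}=\lambda\,\eta_1\cdots\eta_r\quad\text{with }\lambda\neq0.
\end{equation}
Regard the $\eta_c$ as coordinates on $\C^r$. The linear forms $\xi_3',\ldots,\xi_n'$ are independent, since the $\beta_c$ span the hyperplane of vectors with sum zero. So we must show that the $2$-form $\omega'$ is non-degenerate on their common kernel.

Let $v$ be in the radical, and put $y_c=\sum_{b\leq c}v_b\beta_b$. Then $y_r$ is a multiple of $\mathbf e_1-\mathbf e_2$. Moreover, there is a vector $y$ in the span of $\mathbf e_3,\ldots,\mathbf e_n$ such that $(\beta_c,y_{c-1}+y_c-y_r-y)=0$ for all $c$. Put $q_c=y_c-(y_r+y)/2$. Then $q_c-q_{c-1}$ is parallel to $\beta_c$, and $q_c+q_{c-1}$ is orthogonal to it. So $q_c$ is the reflection of $q_{c-1}$ in $\beta_c^\perp$. The product of these reflections is the permutation $(2\;3)\cdots(n-1\;n)$. On the other hand, $q_r=(1\;2)q_0$ by the definition of $q_c$. Thus $q_0$ is fixed by an $n$-cycle. Its first two coordinates have sum zero, so $q_0=0$. Hence all $q_c$ vanish and $v=0$. This proves \eqref{pfaff}.

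Let $B_{\underline w}\sh r$ be the lowest term of $X$, and let $b\colon\Phi(X)\to\C$ be the coefficient of $\iota\otimes\cdots\otimes\iota$ in that term. Let $\pi\colon Z_{2\ell+1}\to X$ be the projection. By \eqref{pfaff},
\[
\pm\lambda\ev=b\,\pi\,\xi'_3\cdots\xi'_n(\omega')^{\ell}\quad\text{on }\Phi(Z_{2\ell+1}).
\]
Let $\xi,\omega$ be the operators of the word $Z_{2\ell+1}$, and $\xi'',\omega''$ those of its first part $T_1^{2\ell+1}$. Then $\xi'_s=\xi_s$ for $s\geq3$, and $\omega'=\omega-\omega''-(\xi'',\xi)$. So $\ev$ is a linear combination of maps $b\pi\eta_Q\circ R$. Here $\eta_Q$ is the product of the $\eta_c$ over a set $Q$ of at most $2\ell$ positive crossings, and $R$ is a monomial in $\omega$ and the $\xi_s$. By Lemma~\ref{ops}, $R$ is a chain map up to sign.

The map $b\pi\eta_Q$ factors through the quotient complex $\Phi(T_1^{2\ell+1}B_{\underline w}\sh r)$. It is a cocycle there, because $\pi\rho_c=(x_1-x_2)\pi$ vanishes on $\Phi$ for $c\in Q$. It is supported in degree $|Q|-r$. But $\underline w$ begins with $B_1$, so by (S2) the quotient has homology only in degree $2\ell+1-r$. Hence $b\pi\eta_Q$ is a coboundary, and so is $\ev$.
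\end{proof}

\begin{proof}[Proof of Theorem~\ref{braids}]
Let $v=N-1-a_k(S)$, so that $(c_1,\ldots,c_k)=(t^v)$ as ideals of $\cO$. By Proposition~\ref{closure} and \eqref{Vj}, there is a natural chain map $\rC(Z)\to\Phi(Z)\otimes\cO/(t^v)$. It preserves $\ev$ and kills all multiples of the $x_i$. So Lemma~\ref{null} gives a homogeneous map $\nu\colon\rC^1(Y_k)\to\cO$ with
\begin{equation}\label{nu}
\ev\equiv\nu d\quad\text{and}\quad\nu x_i\equiv0\pmod{t^v}.
\end{equation}
Thus $\varphi=(\ev-\nu d)/t^v$ is a functional on $\rC(Y_k)$. It is primitive by Lemma~\ref{cycles} and \eqref{ret1}. The writhe is $3-n$, so $\ev$ has degree $N-1$, and $\varphi$ has degree $a_k(S)$. Hence $\delta(Y_k)=-a_k(S)$.
\end{proof}

\section{Split twist sites}\label{sec:sites}
A \emph{site} in a knot diagram $Y$ is a disc that meets $Y$ in the tangle $I$, together with a base point at one of the four ends. Let $Y^{(m)}$ be obtained by inserting $m$ negative full twists in the site. Let $\rC^\infty(Y)$ be the reduced complex with $\Pi$ in place of $I$. It comes with a map $\varepsilon\colon\rC^\infty(Y)\to\rC(Y)$.

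Call a complex \emph{negligible} if it is homotopy equivalent to one in homological degrees $\leq-2$. A map with negligible cone identifies $H^0$, functionals and primitive functionals. By Proposition~\ref{krasner}, $\rC(Y^{(m)})$ and $\rC^\infty(Y)$ agree up to negligible complexes once $m$ is large. How large depends only on the number of crossings of $Y$.

\begin{Def}
Let $a$ be a function from the set of types to $\Z_{\geq0}$. A site is \emph{split with exponent $a$} if for every pair $(p,\alpha)$, of type $S$, there are primitive functionals $\varphi$ on $\rC(Y)$ and $\psi$ on $\rC^\infty(Y)$ with $\varphi\varepsilon\simeq t^{a(S)}\psi$.
\end{Def}

Comparing degrees, for such a site and large $m$ we have
\begin{equation}\label{jump}
s_{p,\alpha}(Y)-s_{p,\alpha}(Y^{(m)})=\frac{2a(S)}{N-1}\quad\text{for all }(p,\alpha).
\end{equation}

\begin{Prop}\label{start}
The functions $u,a_1,a_2,\ldots$ are exponents of split sites.
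\end{Prop}
\begin{proof}
Let $Y$ be the closure of $Z_{j+1}=T_1Z_j$, with $j$ even and $j\leq2\ell$. View the first crossing as a half-twisted band between the first two strands. Take as site the part of this band next to the first strand, with base point $x_1$.

Inserting $E$ in the site gives the oriented resolution of the crossing, with one kink. By Lemma~\ref{simplify}, we may remove the kinks, and
\[
\rC^\infty(Y)\simeq\Bigl[\cdots\xrightarrow{x_2}\rC(Z_j)\xrightarrow{f[0,x_2]}\rC(Z_j)\xrightarrow{x_2}\rC(Z_j)\Bigr].
\]
The evaluation on the last term is a functional $\psi$. It is primitive by Lemma~\ref{cycles} and \eqref{ret2}.

Consider $\varepsilon$ on the level of tangles. It now has a single component, which is an endomorphism of degree $N-1$ of the two parallel strands. This is an element of $A\otimes A$ that is killed by the differential of the crossing, and so it is a scalar multiple of $f[x_1,x_2]$. The scalar is not zero, since the saddle is not null-homotopic and a crossing is invertible. We may ignore it. As $f[0,0]=c_1$, we get $\ev\circ\varepsilon=c_1\psi$.

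For $k=1$ and $j=0$, the functional $\ev$ on $\rC(Y)$ is primitive by Lemma~\ref{cycles} and \eqref{ret1}. Since $c_1=\gamma_1t^{N-1}$, this site is split with exponent $u$.

For $j=2\ell$ we have $Y=Y_k$. Take $v$, $\nu$ and $\varphi$ from the proof of Theorem~\ref{braids}. By \eqref{nu}, $\nu\varepsilon\equiv c_1\nu\equiv0\pmod{t^v}$. Therefore
\[
\varphi\varepsilon=t^{-v}c_1\psi-(t^{-v}\nu\varepsilon)d\simeq\gamma_1t^{a_k(S)}\psi.\qedhere
\]
\end{proof}

Write $a\ominus b=\max(a-b,0)$.

\begin{Prop}\label{minus}
If $a$ and $b$ are exponents of split sites, then so is $a\ominus b$.
\end{Prop}
\begin{proof}
Let $Y$ and $Y'$ be diagrams with split sites of exponents $a$ and $b$. Turning a diagram over or reversing its orientation does not change the complexes or $\varepsilon$, up to isomorphism. Indeed, the factorisation of a resolution depends only on the abstract graph, and reversal changes the potential by a sign. So we may place the two sites side by side, with strands $1,2,3,4$ oriented up, down, up, down, and with the base points at the top of strands $2$ and $3$. Replace the two sites by the following tangle, listed from bottom to top:
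\begin{itemize}
\item $m$ negative full twists on strands $1,2$, and $m$ negative full twists on strands $3,4$;
\item a cap joining strands $2$ and $3$, which carries the base point;
\item $m$ positive full twists on the two remaining strands;
\item a cup that recreates strands $2$ and $3$.
\end{itemize}
Call the result $D$. Without the twists it is $Y\#Y'$, so $D$ is a knot diagram. Below, $m$ is large compared with the crossing numbers of $Y$ and $Y'$. This condition does not involve $(p,\alpha)$.

\emph{The complex of $D$.} Apply Proposition~\ref{krasner} to the two negative twist regions. Let $M$ and $M'$ be the subcomplexes of $\rC(D)$ in which the first, respectively the second, region lies in $\Pi_m$. The quotient by $M+M'$ is shifted down by $4m$, while the positive twists occupy only the degrees $0,\ldots,2m$. So the quotient is negligible. Furthermore, $M+M'$ is homotopy equivalent to the cone of $M\cap M'\to M\oplus M'$.

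Decompose this cone into pieces according to the copies of $E$ in $\Pi_m$. In a piece of $M$, strands $1$ and $2$ are joined by $E$. The positive twists then lie on the same band as the negative twists on strands $3,4$, and cancel them. So the piece is equivalent to the crossingless tangle $(E,I)$, followed by the cap and the cup. In the same way, the pieces of $M'$ are equivalent to $(I,E)$. The pieces of $M\cap M'$ are equivalent to $(E,E)$, by Reidemeister I moves.

Now apply Lemma~\ref{simplify}. Within $M$, $M'$ and $M\cap M'$, the induced maps are the differentials of $\Pi_m$. The only other induced maps come from including the last copy of $E$ in a twist region. They are maps $(E,E)\to(E,I)$ and $(E,E)\to(I,E)$ of the same degree as the saddle, hence scalar multiples of the saddle. The scalars are non-zero, because that inclusion is not null-homotopic and twisting is invertible. We rescale $M$ and $M'$ to remove them.

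Finally, replacing $\Pi_m$ by $\Pi$ is a negligible change. Hence, up to negligible complexes, $\rC(D)$ is the cone of
\begin{equation}\label{cone}
\rC^\infty(Y)\otimes\rC^\infty(Y')\xrightarrow{(1\otimes\varepsilon,\;-\varepsilon\otimes1)}\bigl(\rC^\infty(Y)\otimes\rC(Y')\bigr)\oplus\bigl(\rC(Y)\otimes\rC^\infty(Y')\bigr),
\end{equation}
and $M$ corresponds to the first summand on the right.

\emph{A primitive functional.} Fix $(p,\alpha)$, and write $a,b$ for the values at its type. Choose primitive functionals with $\varphi\varepsilon\simeq t^a\psi$ for $Y$ and $\varphi'\varepsilon\simeq t^b\psi'$ for $Y'$. Let $c=\max(a,b)$, and consider the functionals
\[
t^{c-b}\,\psi\otimes\varphi'\qquad\text{and}\qquad t^{c-a}\,\varphi\otimes\psi'
\]
on the two summands in \eqref{cone}. Both pull back to $t^c\psi\otimes\psi'$, with opposite signs. So they extend to a functional $\chi$ on $\rC(D)$. One of the two exponents is zero, so $\chi$ is primitive. Its restriction to $M$ is $t^{a\ominus b}$ times a primitive functional.

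\emph{The new site.} Choose a site in $D$ on strands $1,2$, between the negative twists and the cap, with the base point on the cap. Let $M^\infty\subset\rC^\infty(D)$ be the subcomplex in which the first twist region lies in $\Pi_m$. The map $\varepsilon\colon M^\infty\to M$ is a homotopy equivalence, as noted after Proposition~\ref{krasner}. In the quotient $\rC^\infty(D)/M^\infty$, the copies of $E$ in $\Pi$ again let the positive twists cancel those on strands $3,4$. By Lemma~\ref{simplify}, the quotient is equivalent to $\rC^\infty(Y)\otimes\rC(Y')$ shifted down by $2m$, and so it is negligible. Therefore $\chi\varepsilon$ is $t^{a\ominus b}$ times a primitive functional on $\rC^\infty(D)$.
\end{proof}

Let $\cE$ be the smallest set of functions that contains $u,a_1,a_2,\ldots$ and is closed under $\ominus$. Every $a\in\cE$ satisfies $0\leq a\leq u$. By the last two propositions, it is the exponent of a split site. The next lemma is a standard argument from the theory of MV-algebras; compare \cite{Mun}.

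\begin{Lem}\label{slices}
The group generated by $\cE$ is $G$. For $h\in G$ and $j\in\Z$, the function $h_j=\min(u,\max(h-ju,0))$ lies in $\cE$.
\end{Lem}
\begin{proof}
The set $\cE$ is closed under $a\oplus b=\min(u,a+b)=u\ominus((u\ominus a)\ominus b)$. Since $a=u-(u\ominus a)$, each element $h$ of the group generated by $\cE$ is obtained from a multiple of $u$ by subtracting elements of $\cE$. For a multiple of $u$, each $h_j$ is $0$ or $u$. For $a\in\cE$, we have
\[
(h-a)_j=(h_j\ominus a)\oplus h_{j+1},
\]
as one checks separately where $h\leq(j+1)u$ and where $h\geq(j+1)u$. By induction, all $h_j$ lie in $\cE$. Now $\max(h,0)=\sum_{j\geq0}h_j$ is a finite sum. So the group is closed under maximum. It is contained in $G$, and hence equal to $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
By \eqref{jump}, each $a\in\cE$ is realised by a knot $Y\#-Y^{(m)}$. The realised functions form a group, so Lemma~\ref{slices} finishes the proof.
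\end{proof}

\section{Linear independence of the reduced concordance invariants}\label{sec:indep}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{(i)}: Fix a type $S$ of degree $N$. The numbers $a_1(S),\ldots,a_N(S)$ are exactly the $j-1$ with $j\in S$. So some integer combination $g$ of $a_1,\ldots,a_N$ has $g(S)=d_S$. Since $0\leq a_k<k$, there is a positive integer $R$ with $g\leq R$ on all types. Put
\[
L_k=u(S)\,a_k-a_k(S)\,u,\qquad h_S=\max\Bigl(g-R\sum_{k=1}^N|L_k|,\;0\Bigr)\in G.
\]
All $L_k$ vanish at $S$, so $h_S(S)=d_S$. Let $S'\neq S$ be a type of degree $N'$.
\begin{itemize}
\item If $N'>N$, then $L_N(S')=(N-1)(a_N(S')-u(S'))<0$.
\item If $N'<N$, then $L_{N'}(S')=(N'-1)(u(S)-a_{N'}(S))>0$.
\item If $N'=N$, then $L_k(S')=(N-1)(a_k(S')-a_k(S))$. This is non-zero for some $k$, because the $a_k$ determine the type.
\end{itemize}
In each case $h_S(S')=0$. Theorem~\ref{lattice}, applied to $h_S$, gives the knot $K_S$.

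For the minimality, let $(p,\alpha)$ have type $S$, and write a knot $K$ as a braid closure. All $c_j$ lie in $\C[t^{d_S}]$, so $\rC(K)$ and $\ev$ are defined over this subring. The functional $\ev$ is non-zero on Gornik's cycle $\prod_{i\geq2}f(x_i)/x_i$ \cite{Gor,LL16}. Its degree is a multiple of $N-1$, and hence of $d_S$. It follows that $d_S$ divides $\delta(K)$.

\textbf{(ii)}: Write $s_S$ for the chosen invariant of type $S$. By (i), the $s_S$ are linearly independent. Suppose that $2\tau=\sum\lambda_Ss_S$ is a finite linear combination of them.

For a type $S$ of degree $N$, the function $\min(u,(N-1)h_S)$ lies in $\cE$ by Lemma~\ref{slices}. It equals $u$ at $S$ and vanishes elsewhere. For a site with this exponent, \eqref{jump} gives $\lambda_S=\tau(Y)-\tau(Y^{(m)})$. The knot $Y^{(m)}$ arises from $Y$ by changing positive crossings to negative ones. So $\lambda_S$ is a non-negative integer \cite[Corollary 3]{Liv}. The trefoil shows that $\sum\lambda_S=1$. Hence $2\tau=s_S$ for a single type $S$.

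The braid of $Y_2$ is conjugate to $\sigma_1^5\sigma_2^{-1}\sigma_1^{-3}\sigma_2^{-1}$. So $Y_2$ is the quasi-alternating knot $P(5,-3,2)$, for which $2\tau=2$ \cite[Section 6]{Lew}. By Theorem~\ref{braids}, $s_S(Y_2)\leq2/(N-1)$, which forces $N=2$. All pairs of degree $2$ are related by affine substitutions, so $s_S=s_2$. But $2\tau\neq s_2$ by Hedden and Ording \cite{HO}. This contradiction completes the proof.
\end{proof}

\end{document}
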